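\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\makeatletter\let\c@equation\c@thm\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\SI}{\Sigma}
\newcommand{\OM}{\Omega}
\newcommand{\GA}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
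\newcommand{\Ho}{\mathrm{Ho}\,}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{A sharp homotopical monadicity theorem and the strict counit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kong, May and Zou compare grouplike algebras over a monad $\bC$ with the connective objects of an adjunction $(\SI,\OM)$. From five axioms they obtain an equivalence of homotopy categories, and they make its lift to $\infty$-categories depend on a conjecture and on an open question about an underived counit. We prove the equivalence of $\infty$-categories outright, and we replace their two axioms on group completion by one condition that is necessary and sufficient. An example shows that their remaining axiom on $\bC$ cannot be dropped. We also determine when their conjecture holds.

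The paper has two parts. The first contains this axiomatic theory. The second concerns the underived counit. It need not be a weak equivalence in general, but we prove that it is one for the little cubes operads, and for the little discs operad of every nonzero representation of every finite group. In these cases the delooping of a loop space is recovered by a single point-set coequalizer.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

Let $\SI\colon\sT\rightleftarrows\sS\colon\OM$ be an adjunction and let $\bC$ be a monad that acts naturally on the objects $\OM Z$. The resulting functor $\OM_\bC\colon\sS\to\bC[\sT]$ to $\bC$-algebras has a left adjoint $\SI_\bC$. Abstracting from \cite{May}, Kong, May and Zou \cite[Theorem 0.2]{KMZ} prove that the bar construction $\bE Y=B(\SI,\bC,Y)$ gives an equivalence from the homotopy category of grouplike $\bC$-algebras to that of $\OM$-connective objects.

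They use five assumptions, which we recall in Section~\ref{context}. Assumptions A and B concern the adjunction and geometric realization. Assumption C says that $\bC$ commutes with realization. Assumptions D and E ask for an auxiliary notion of group completion and for an approximation theorem. We determine what these last three assumptions are needed for, and how far the conclusion can be strengthened.

\subsection{Introduction to Part 1, the axiomatic theory}

Write $\overline Y=B(\bC,\bC,Y)$. There are natural maps
\[ Y\xleftarrow{\ \zeta\ }\overline Y\xrightarrow{\ \eta\ }\OM_\bC\bE Y
\qquad\text{and}\qquad \xi\colon\bE\OM_\bC Z\longrightarrow Z,\]
and $\zeta$ is a weak equivalence. Let $\sS_c\subset\sS$ consist of the $\OM$-connective objects, and let $L$ denote $\infty$-categorical localization at the weak equivalences. The following is our main theorem; Convention~\ref{conv} is in force.

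\begin{thm}\label{main}
Under Assumptions A, B and C, the functors $\bE$ and $\OM_\bC$ induce an adjunction between $L\bC[\sT]$ and $L\sS$, and the following are equivalent.
\begin{enumerate}[(i)]
\item $\xi\colon B(\SI,\bC,\OM\SI X)\to\SI X$ is a weak equivalence for every $X\in\sT$.
\item $\OM_\bC\colon L\sS_c\to L\bC[\sT]$ is fully faithful.
\item $\OM_\bC\colon\Ho\sS_c\to\Ho\bC[\sT]$ is full.
\item There is a notion of group completion for which Assumptions D and E hold.
\end{enumerate}
When they hold, every notion as in (iv) has the same category $\bC[\sT]_{gp}$ of grouplike algebras, namely those $Y$ for which $\eta$ is a weak equivalence. Moreover,
\[ \bE\colon L\bC[\sT]_{gp}\rightleftarrows L\sS_c\colon\OM_\bC\]
are inverse equivalences of $\infty$-categories, and $\eta\zeta^{-1}$ induces an equivalence of mapping spaces $\Map(\OM_\bC\bE Y,W)\to\Map(Y,W)$ for every $Y$ and every grouplike $W$.
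\end{thm}

Any form of the conclusion of \cite[Theorem 0.2]{KMZ} implies (iii), so hypothesis (i) cannot be weakened. The equivalence of $\infty$-categories appears in \cite[Corollary 4.12]{KMZ} only conditionally on their Conjecture 4.10, and only for a subcategory of $\sS_c$ that is not identified there. We use neither restriction. We treat the conjecture itself in Section~\ref{conjecture}: it holds exactly when the right adjoint reflects weak equivalences.

One would next like to remove Assumption C. That would allow $\bC$ to be the adjunction monad $\GA=\OM\SI$. For this monad, \cite{KMZ0} and its motivic application \cite{Sri} obtain an equivalence only after weakening the notion of a map of algebras. We show that the axioms do not give the unweakened statement.

\begin{thm}\label{needC}
There is an adjunction such that Assumptions A, B, D and E hold for $\bC=\GA$, every algebra is grouplike, and $\GA$ commutes with realization up to weak equivalence, but some $\GA$-algebra is not isomorphic in $\Ho\GA[\sT]$ to any $\OM_\GA Z$.
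\end{thm}

\subsection{Introduction to Part 2, the strict counit}

The other possible strengthening is to remove the bar construction from the counit, replacing $\xi$ by
\[\ep\colon\SI_\bC\OM_\bC Z\longrightarrow Z.\]
Question 4.13 of \cite{KMZ} asks when the source of $\ep$ is $\OM$-connective, given that $Z$ is. No case is decided there. In Section~\ref{failure} we show that it need not be, and that $\ep$ can fail to be a weak equivalence even when it is. In the classical examples, however, the stronger statement is true.

\begin{thm}\label{strict}
Let $G$ be a finite group, let $V\neq0$ be an orthogonal representation of $G$, and let $\bC$ be the monad of the little $V$-discs operad. Alternatively, let $G$ be trivial, $V=\mathbb R^n$ with $n\geq1$, and let $\bC$ be the monad of the little $n$-cubes operad. Suppose that $Z$ has the based $G$-homotopy type of a $G$-CW complex and that $Z^H$ is $(\dim V^H-1)$-connected for all $H\subset G$. Then
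\[\ep\colon\SI^V_\bC\OM^V_\bC Z\longrightarrow Z\]
is a weak $G$-equivalence.
\end{thm}

The proof is geometric. It does not use the approximation theorem, and $V$ need not have a trivial summand. We do not decide the corresponding question for the Steiner operads or for spectra. Nor do we decide whether the failure in Theorem~\ref{needC} occurs for $\OM^n\SI^n$ itself.

\subsection{Remarks on related papers}

Recognition principles for $\infty$-categories of algebras are known in the basic examples. They are due to Lurie \cite[Section 5.2.6]{Lur} for $E_n$-spaces and, extending Guillou and May \cite{GM}, to Juran \cite{Jur} for all representations of finite groups. These concern derived functors and do not address $\ep$.

Several ingredients of Part 1 are standard. That natural weak equivalences give equivalences of localizations goes back to Dwyer and Kan \cite{DK}. Resolution by free algebras is the method of the Barr--Beck--Lurie theorem \cite[Section 4.7.3]{Lur}; see Johnson and Noel \cite{JN} for monads that commute with realization. Vieira \cite{Vie} formulates recognition principles as idempotent adjunctions of homotopy categories. Condition (i) is the analogue for monads of a homological epimorphism of rings \cite{GL}. Our contributions in Part 1 are the equivalence of (i) with (iv) and the counterexamples. In Part 2, the idea of cutting a compactly supported map into small pieces is borrowed from Segal \cite{Seg} and Thurston \cite{Thu}. The difficulty here is to do so compatibly with the coequalizer.

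\part{The axiomatic theory}

\section{The categorical and homotopical context}\label{context}

\subsection{Assumptions A, B and C}

\begin{ass}
The categories $\sT$ and $\sS$ are cocomplete, $\SI\colon\sT\to\sS$ is left adjoint to $\OM$, and $\bC$ is a monad on $\sT$ with a natural action on the objects $\OM Z$.
\end{ass}

The action amounts to a map of monads $\alpha\colon\bC\to\GA$. The left adjoint of $\OM_\bC$ sends $Y$ to the coequalizer $\SI_\bC Y$ of the two natural maps $\SI\bC Y\rightrightarrows\SI Y$. We have $\SI_\bC\bC X\cong\SI X$, and this identifies the unit at $\bC X$ with $\alpha$ \cite[Section 1]{KMZ}. We abbreviate $\OM_\bC$ to $\OM$ and write $\bU\colon\bC[\sT]\to\sT$ for the forgetful functor.

Let $RZ=B(\SI,\GA,\OM Z)$, the realization of $[q]\mapsto(\SI\OM)^{q+1}Z$. An object $Z$ is \emph{$\OM$-connective}, or just \emph{connective}, if $RZ\to Z$ is a weak equivalence.

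\begin{ass}
The categories $\sT$ and $\sS$ have weak equivalences, which include the homotopy equivalences and are preserved by $\SI$, $\OM$ and $\bC$. Realization preserves homotopies and levelwise weak equivalences and commutes with $\SI$. The induced map $\gamma\colon|\OM Z_*|\to\OM|Z_*|$ is a weak equivalence when each $Z_q$ is connective.
\end{ass}

\begin{ass}
Realization commutes with $\bC$, compatibly with its unit and product, and $\gamma$ is a map of $\bC$-algebras.
\end{ass}

\begin{conv}\label{conv}
A map of algebras is a weak equivalence if its underlying map is. As in \cite[Section 2.1]{KMZ0}, realization is the coend against the simplices. Thus a constant object realizes to its value, and a bisimplicial object may be realized in either order. Where Assumption B requires good basepoints or Reedy cofibrancy, we keep the blanket assumption of \cite{KMZ,KMZ0} that the objects and bar constructions in question have these properties. (No such proviso is needed from Section~\ref{exotic} on.)

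Finally, we take the weak equivalences to be saturated: a map that is invertible in the homotopy category is a weak equivalence. This is slightly more than the two out of three property required in \cite{KMZ}. It holds in every model category and whenever weak equivalences are detected by homotopy groups.
\end{conv}

\subsection{The bar construction}

We have $\bE Y\cong\SI_\bC\overline Y$ \cite[Lemma 3.4]{KMZ}. The functors $\bE$ and $\BAR\colon Y\mapsto\overline Y$ preserve weak equivalences. In $\sT$, the algebra map $\zeta\colon\overline Y\to Y$ has a natural section $\nu$ that is a homotopy inverse. The map $\eta_Y\colon\overline Y\to\OM\bE Y$ is the unit of $(\SI_\bC,\OM)$ at $\overline Y$. Put
\[\kappa_Y=\SI_\bC\zeta_Y\colon\bE Y\to\SI_\bC Y\qquad\text{and}\qquad\xi_Z=\ep_Z\circ\kappa_{\OM Z}.\]
Naturality and the triangle identities of $(\SI_\bC,\OM)$ give
\begin{equation}\label{tri}
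\OM\xi_Z\circ\eta_{\OM Z}=\zeta_{\OM Z},\qquad \xi_{\bE Y}\circ\bE\eta_Y=\kappa_{\overline Y},
\end{equation}
\begin{equation}\label{free}
\OM\kappa_{\bC X}\circ\eta_{\bC X}=\alpha\circ\zeta_{\bC X},\qquad \xi_{\SI X}\circ\bE\alpha=\kappa_{\bC X}.
\end{equation}

\begin{lem}\label{basic}
\begin{enumerate}[(a)]
\item The objects $\SI X$, $RZ$ and $\bE Y$ are connective, and $\OM$ reflects weak equivalences between connective objects.
\item $\OM RZ\to\OM Z$ is a weak equivalence for every $Z$.
\item $\SI_\bC$ and $\bE$ commute with realization of simplicial algebras.
\item $\kappa_{\bC X}$ and $\kappa_{\overline Y}$ are weak equivalences.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from \cite[Lemmas 3.18, 3.19 and Proposition 3.20]{KMZ}, which say that suspensions are connective, that realization preserves connectivity, and that $\OM$ reflects weak equivalences in $\sS_c$. For (b), the composite of the weak equivalence $\gamma\colon B(\GA,\GA,\OM Z)\to\OM RZ$ with the given map is a homotopy equivalence, by an extra degeneracy.

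Part (c) holds for $\SI_\bC$ because realization commutes with $\SI$, $\bC$ and coequalizers. For $\bE$, realize $\SI\bC^pY_q$ in the two orders. In (d), $\kappa_{\bC X}\colon B(\SI,\bC,\bC X)\to\SI X$ is a homotopy equivalence by an extra degeneracy. By (c), $\kappa_{\overline Y}$ is the realization of the maps $\kappa_{\bC^{q+1}Y}$.
\end{proof}

\subsection{Assumptions D and E}

The following restates \cite[Definitions 2.6 and 2.8]{KMZ}.

\begin{defn}\label{notion}
A \emph{notion of group completion} starts from a factorization $\bC[\sT]\to\sH\to\sT$ of $\bU$, with the weak equivalences of $\sH$ created in $\sT$. It consists of a class of \emph{grouplike} objects of $\sH$, closed under weak equivalence, and a class of maps with grouplike targets, the \emph{group completions}. A map between grouplike objects must be a group completion if and only if it is a weak equivalence. Further, suppose that $hf=jg$ in $\sH$, where $f\colon X\to Y$, $g\colon X\to Z$, $h\colon Y\to W$ and $j\colon Z\to W$, with $Z$ and $W$ grouplike. Then the following must hold.
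\begin{enumerate}[(a)]
\item If $f,j$ are weak equivalences, then $g$ is a group completion if and only if $h$ is.
\item If $g,h$ are group completions and $f$ is a weak equivalence, then $j$ is a weak equivalence.
\item If $Y$ is grouplike and $h,j$ are weak equivalences, then $f$ is a group completion if and only if $g$ is.
\item If $f,g$ are group completions, then $h$ is a weak equivalence if and only if $j$ is.
\end{enumerate}
\end{defn}

\begin{ass}
There is a notion of group completion for which every $\OM Z$ is grouplike, together with a functor $\bG\colon\bC[\sT]\to\sH$ and a natural group completion $g\colon Y\to\bG Y$.
\end{ass}

\begin{ass}
The map $\alpha\colon\bC X\to\OM\SI X$ is a group completion for every $X$.
\end{ass}

\section{The proof of Theorem \ref{main}}

We assume A, B and C in Sections \ref{derived}--\ref{back}.

\subsection{The derived adjunction}\label{derived}

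\begin{prop}\label{adj}
The functors $\bE$ and $\OM$ induce an adjunction $L\bC[\sT]\rightleftarrows L\sS$ with unit $u=\eta\zeta^{-1}$ and counit $\xi$. The same holds with $\sS_c$ in place of $\sS$.
\end{prop}
\begin{proof}
Localization takes natural transformations to natural transformations and natural weak equivalences to natural equivalences. It suffices to check the triangle identities in the homotopy $2$-category of $\infty$-categories \cite[Chapter 2]{RV}. The identity $\OM\xi\circ u\OM=\id$ is the first equation of \eqref{tri}. By the second equation, $e=\xi\bE\circ\bE u$ equals $\kappa_{\overline Y}\circ(\bE\zeta)^{-1}$, which is invertible by Lemma~\ref{basic}(d). Now we use a standard observation (compare the exercises of \cite[Section IV.1]{Mac}). By naturality and the first identity,
\[e\circ e=\xi\bE\circ\bE(\OM\xi\circ u\OM)\bE\circ\bE u=e.\]
An invertible idempotent is the identity.
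\end{proof}

\begin{prop}\label{ff}
Each of (i), (ii) and (iii) of Theorem~\ref{main} is equivalent to
\begin{enumerate}
\item[$(*)$] $\xi_Z$ is a weak equivalence for every connective $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly $(*)$ implies (i). Assume (i) and let $Z_q=(\SI\OM)^{q+1}Z$. The composite
\[|\bE\OM Z_*|\cong\bE|\OM Z_*|\xrightarrow{\ \bE\gamma\ }\bE\OM|Z_*|\xrightarrow{\ \xi\ }|Z_*|\]
is the realization of the maps $\xi_{Z_q}$, which are weak equivalences since each $Z_q$ is a suspension. The map $\gamma$ is a weak equivalence of algebras. Hence $\xi_{RZ}$ is a weak equivalence, and $(*)$ follows by naturality.

By Proposition~\ref{adj}, $(*)$ implies (ii), and (ii) implies (iii). Assume (iii) and let $Z$ be connective. Then $u_{\OM Z}=\OM s$ for some $s\colon Z\to\bE\OM Z$ in $\Ho\sS_c$. The adjoint of $s\xi$ is $\OM s\circ\OM\xi\circ u=u$, so $s\xi=\id$. Also $\OM\xi\circ\OM s=\id$. Thus $\OM\xi$ is invertible, and $\xi$ is a weak equivalence by Lemma~\ref{basic}(a).
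\end{proof}

\subsection{From group completions to the counit}

Only a small part of Assumptions D and E is needed in this direction.

\begin{prop}\label{retract}
Let $\bG\colon\bC[\sT]\to\sT$ preserve weak equivalences, and let $g\colon\bU\to\bG$ be natural. Suppose that all of the maps $g_{\OM Z}$ and $\bG\alpha_X$ are weak equivalences. If $g_Y$ is a weak equivalence, then so is $\eta_Y$.
\end{prop}
\begin{proof}
For a functor $F\colon\bC[\sT]\to\sT$ that preserves weak equivalences, put
\[F^\flat Y=|F(B_*(\bC,\bC,Y))|,\]
and let $a\colon F^\flat Y\to FY$ be the augmentation. For $F=\bU$, the map $a$ is $\zeta$. For $F=\OM\bE$, it is $\OM\bE\zeta\circ\gamma$, by Lemma~\ref{basic}(c). So $a$ is a weak equivalence for these two functors, and hence for the naturally weakly equivalent functors $\bU\BAR$ and $\bG\OM\bE$. Consider the commutative diagram
\[\begin{tikzcd}
(\bU\BAR)^\flat Y\ar[r,"g^\flat"]\ar[d,"a_1"',"\simeq"] & (\bG\BAR)^\flat Y\ar[r,"(\bG\eta)^\flat"]\ar[d,"a_2"'] & (\bG\OM\bE)^\flat Y\ar[d,"a_3"',"\simeq"]\\
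\overline Y\ar[r,"g"'] & \bG\overline Y\ar[r,"\bG\eta"'] & \bG\OM\bE Y.
\end{tikzcd}\]
By \eqref{free} and the hypothesis on $\bG\alpha$, the map $\bG\eta$ is a weak equivalence on free algebras. Therefore $(\bG\eta)^\flat$ is a weak equivalence. In $\Ho\sT$, put $\varphi=a_2\circ((\bG\eta)^\flat)^{-1}\circ a_3^{-1}$. The diagram gives
\[\bG\eta\circ\varphi=\id\qquad\text{and}\qquad\varphi\circ\bG\eta\circ g_{\overline Y}=g_{\overline Y}.\]
If $g_Y$ is a weak equivalence, so is $g_{\overline Y}$, and then $\bG\eta$ is invertible. Since $\bG\eta\circ g_{\overline Y}=g_{\OM\bE Y}\circ\eta$, so is $\eta$.
\end{proof}

\begin{rem}
The proof of \cite[Proposition 3.9]{KMZ} uses that $\bG^\flat Y\to\bG Y$ is a weak equivalence. The argument above does not need this.
\end{rem}

\subsection{From the counit to group completions}\label{back}

\begin{prop}\label{converse}
Condition $(*)$ implies (iv) of Theorem~\ref{main}.
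\end{prop}
\begin{proof}
Let the objects of $\sH$ be the $\bC$-algebras. A map $Y\to Y'$ in $\sH$ is an integer $k\geq0$ together with an algebra map $f\colon\BAR^kY\to Y'$. Its composite with $(l,f')$ is $(k+l,f'\circ\BAR^lf)$. The functor $\bC[\sT]\to\sH$ is $f\mapsto(0,f)$. The functor $\sH\to\sT$ is $(k,f)\mapsto f\nu^k$, where $\nu^k\colon Y\to\BAR^kY$ is the iterated section. There is also a functor $\sH\to\Ho\bC[\sT]$ sending $(k,f)$ to $\hat f=f\zeta^{-k}$. A map $(k,f)$ is a weak equivalence if and only if $f$ is, and hence if and only if $\hat f$ is invertible.

Call $Y$ grouplike if $\eta_Y$ is a weak equivalence. Call $(k,f)$ a group completion if its target is grouplike and $\bE\hat f$ is invertible. If source and target are both grouplike, then $\hat f$ is isomorphic to $\OM\bE\hat f$, so $\bE\hat f$ is invertible if and only if $\hat f$ is. Conditions (a)--(d) of Definition~\ref{notion} now follow from two out of three for isomorphisms, after applying $\bE$ to the square.

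By $(*)$ and \eqref{tri}, $\OM Z$ is grouplike for connective $Z$. By Lemma~\ref{basic}(b), it is grouplike for all $Z$. Put $\bG Y=\OM\bE Y$ and $g=(1,\eta_Y)$. This is natural in $Y$. It is a group completion because $\bE u$ is right inverse to the equivalence $\xi_{\bE Y}$. Finally, $\bE\alpha$ is a weak equivalence by \eqref{free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (iv) and regard $\bG$ as a functor to $\sT$. By Definition~\ref{notion}(b), it preserves weak equivalences. The map $g_Y$ is a weak equivalence for grouplike $Y$, and in particular for $Y=\OM Z$. Definition~\ref{notion}(d), applied to the naturality square of $\alpha$, shows that $\bG\alpha$ is a weak equivalence. By Proposition~\ref{retract}, $\eta_Y$ is a weak equivalence for every grouplike $Y$. Conversely, if $\eta_Y$ is a weak equivalence, then $Y$ is grouplike because $\OM\bE Y$ is. Taking $Y=\OM Z$ and using \eqref{tri} and Lemma~\ref{basic}(a), we obtain $(*)$. With Propositions~\ref{ff} and \ref{converse}, this proves that (i)--(iv) are equivalent and identifies the grouplike algebras.

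The functors $\bE$ and $\OM$ restrict to $\bC[\sT]_{gp}$ and $\sS_c$, where $\zeta$, $\eta$ and $\xi$ are all weak equivalences. They therefore induce inverse equivalences of localizations. If $W$ is grouplike, then $W\simeq\OM\bE W$. The adjunction identifies the last map in the theorem with the map $\Map(\bE\OM\bE Y,\bE W)\to\Map(\bE Y,\bE W)$ induced by the equivalence $\bE u$.
\end{proof}

\subsection{Homotopical adjunctions}\label{conjecture}

A \emph{homotopical adjunction} \cite[Section 4.3]{KMZ} consists of an adjunction $\Xi\colon\mathscr C\rightleftarrows\mathscr D\colon\Psi$ between categories with weak equivalences, a functor $F\colon\mathscr C\to\mathscr C$, and a natural weak equivalence $\zeta\colon F\to\id$. The maps $\eta\colon FY\to\Psi\Xi FY$ and $\ep\colon\Xi\Psi Z\to Z$ must be weak equivalences on given full subcategories $\mathscr C_g$ and $\mathscr D_c$. Conjecture 4.10 of \cite{KMZ} asserts that there is an induced equivalence between the hammock localizations of these subcategories. For there to be induced functors, we take it as understood that $F$ preserves $\mathscr C_g$ and that $\Xi F$ and $\Psi$ restrict to functors $\mathscr C_g\rightleftarrows\mathscr D_c$ that preserve weak equivalences.

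\begin{prop}
The conjecture holds for a homotopical adjunction if and only if $\Psi$ reflects weak equivalences in $\mathscr D_c$. This is automatic if $\Xi$ preserves weak equivalences, but it can fail in general.
\end{prop}
\begin{proof}
The condition is necessary by saturation. Assume it, and put $\xi=\ep\circ\Xi\zeta\colon\Xi F\Psi Z\to Z$. Since $\Psi\xi\circ\eta=\zeta$, the map $\xi$ is a weak equivalence for $Z\in\mathscr D_c$. The natural weak equivalences $\id\leftarrow F\to\Psi\Xi F$ and $\Xi F\Psi\to\id$ give inverse equivalences of localizations.

If $\Xi$ preserves weak equivalences and $\Psi f$ is one, then so is $\Xi\Psi f$, and hence so is $f$, by naturality of $\ep$. For the last claim, let all four categories be the poset $0<1$. Let every map be a weak equivalence in $\mathscr C$, but only the identities in $\mathscr D$. Take $\Xi=\Psi=\id$ and let $F$ be constant at $0$. This is a homotopical adjunction. The localization of $\mathscr C$ is contractible, while that of $\mathscr D$ is the poset $0<1$.
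\end{proof}

\section{Assumption C cannot be omitted}\label{exotic}

We prove Theorem~\ref{needC}. The idea is to equip modules over $\bQ[a]$ with an operation that has homotopical meaning only on $a$-torsion classes, so that free objects cannot detect it.

\subsection{The adjunction and its algebras}

Let $\sT$ be the category of simplicial $\bQ$-vector spaces. For a simplicial $\bQ[a]$-module $M$, put $N=\pi_0M$. Let $JM$ and $\bar JM$ be the simplicial modules whose normalized complexes are
\[N\xrightarrow{\ a\ }N\longrightarrow N/aN\qquad\text{and}\qquad aN\hookrightarrow N\longrightarrow N/aN\]
in degrees $2,1,0$. Then $\bar JM$ is acyclic, and the only homotopy group of $JM$ is $\pi_2JM=\ker(a\colon N\to N)$. There is a natural surjection $JM\to\bar JM$, which is an isomorphism when $a$ is injective on $N$.

Let $\sV$ be the category of pairs $(M,j)$, where $j\colon JM\to M$ is a map of simplicial modules. Let $\sS\subset\sV$ consist of the pairs for which $j$ factors through $\bar JM$; for these we regard $j$ as a map $\bar JM\to M$. Since $\pi_0JM=0$, the free object of $\sV$ on a simplicial module $M$ is $M\oplus JM$, with $j$ the inclusion. Hence the forgetful functor $\sV\to\sT$ has the left adjoint
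\[\SI X=(\bQ[a]\otimes X)\oplus J(\bQ[a]\otimes X).\]
This object lies in $\sS$. So $\SI$ is also left adjoint to the forgetful functor $\OM\colon\sS\to\sT$, and the two adjunctions have the same monad $\GA$.

The functor $J$ preserves colimits, so $\sV\to\sT$ creates them. By Beck's theorem, $\GA[\sT]\cong\sV$. The category $\sS$ is cocomplete because it is reflective in $\sV$: the reflection divides $M$ by the image of $\ker(JM\to\bar JM)$, which does not change $\pi_0$. Thus Assumption A holds.

\subsection{Verification of the homotopical assumptions}

Call a map in $\sS$ a weak equivalence if it induces isomorphisms on $\pi_*M$ and on $\ker(j\colon\bar JM\to M)$. This class is saturated. It contains the homotopy equivalences, since homotopic maps agree on $\pi_*$ and hence on $\bar J$. Both $\SI$ and $\OM$ preserve weak equivalences.

For a simplicial set $K$, the natural map $\bar JM\otimes K\to\bar JM\otimes\pi_0K=\bar J(M\otimes K)$ makes $\bar J$ a simplicial functor. Hence $\sS$ is a simplicial category with cotensors computed in $\sT$. Its tensors are the pushouts of $M\otimes K\leftarrow\bar JM\otimes K\to\bar J(M\otimes K)$. Since $\OM$ preserves cotensors, $\SI$ preserves tensors and realization.

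Let $M_*$ be a simplicial object of $\sS$, and put $D=\diag M_*$ and $Q=\diag\bar JM_*$. By its universal property, $|M_*|$ is the pushout of
\[D\xleftarrow{\ j\ }Q\xrightarrow{\ t\ }\bar JD,\]
where $t$ is the canonical map. The map $t$ is surjective because $\pi_0M_0\to\pi_0D$ is. Its source and target are acyclic, so $Q'=\ker t$ is acyclic. We have
\[|M_*|=D/j(Q'),\]
the kernel of its structure map is $t(\ker j)$, and $\gamma$ is the quotient map from $D$.

A levelwise weak equivalence induces a weak equivalence on $D$ and isomorphisms on $Q$, $\bar JD$ and $\ker j$. It therefore induces isomorphisms on $j(Q')$ and $t(\ker j)$, and so a weak equivalence of realizations.

If every $j_q$ is injective, then $j(Q')$ is acyclic. In that case $\gamma$ is a weak equivalence and the structure map of $|M_*|$ is injective. This applies to the simplicial object defining $RZ$. Hence $RZ$ has injective structure map and, by an extra degeneracy, $\OM RZ\to\OM Z$ is a weak equivalence. So $Z$ is connective exactly when its structure map is injective, and Assumption B follows. Taking $M_*=\SI X_*$ shows that $|\GA X_*|\to\GA|X_*|$ is always a weak equivalence.

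For $\bC=\GA$, Assumptions D and E hold trivially. Take $\sH=\sT$, let every object be grouplike, let the group completions be the weak equivalences, and put $\bG=\bU$.

\begin{proof}[Proof of Theorem~\ref{needC}]
For a $\GA$-algebra $(M,j)\in\sV$, consider the image of $\pi_2(j)\colon\pi_2JM\to\pi_2M$. This is a functor on $\sV$ that inverts weak equivalences. It vanishes on every $\OM Z$, because $\bar JM$ is acyclic. It does not vanish on the free object $\bQ\oplus J\bQ$, where $a$ acts on $\bQ$ by zero.
\end{proof}

\part{The strict counit}

\section{The failure of the strict counit in general}\label{failure}

\begin{exmp}
Let $A$ and $B$ be the contractible simplicial abelian groups whose normalized complexes are $\id\colon\bZ\to\bZ$ in degrees $1,0$ and in degrees $2,1$, respectively. Let $A\to B$ be the identity in degree $1$. Its image $N$ is a $K(\bZ,1)$, and $B/N$ is a $K(\bZ,2)$.

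Let $\sT$ be the category of simplicial sets. An object of $\sS$ is a $B$-map $p\colon M\to M'$ of simplicial $B$-sets, where $B$ acts trivially on $M'$. Weak equivalences, colimits and realizations are taken in each of the two components. Put
\[\OM p=M,\qquad\SI X=(B\times X\to X),\qquad\bC X=A\times X.\]
These functors preserve weak equivalences and commute strictly with realization. The map $\alpha\colon A\times X\to B\times X$ is a weak equivalence. So all five assumptions hold, with every algebra grouplike.

The object $Rp$ is the projection $EB\times_BM\leftarrow EB\times M$, read as a map from $EB\times M$, and it is a weak equivalence because $B$ is contractible. It follows that $p$ is connective exactly when it is a weak equivalence. On the other hand,
\[\SI_\bC\OM p=(B\times_NM\to M/N).\]
For the connective object $p=(*\to*)$, this is $K(\bZ,2)\to*$, which is not connective.

For the connective object $p=(B\to*)$, it is $B\times_NB\to B/N$. This is a surjective homomorphism with contractible kernel $B$, so it is connective. But $\ep$ is not a weak equivalence, since $B/N$ is not contractible.
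\end{exmp}

The first object answers \cite[Question 4.13]{KMZ} negatively in the axiomatic setting. The second shows that connectivity of $\SI_\bC\OM Z$ does not force $\ep$ to be a weak equivalence. Thus \cite[Proposition 3.39 and Theorem 4.11]{KMZ} need a further hypothesis. We have not used those results.

\section{Little discs and little cubes}

We prove Theorem~\ref{strict}. Spaces are compactly generated and weak Hausdorff, and quotients are formed in that category. Compact families in the coequalizer need not lift to loops, even locally. We therefore work only with operations and real-valued functions that respect its defining relations.

\subsection{A model for the coequalizer}

A \emph{disc} is an open round ball in $V$ or, in the cubical case, an open box with sides parallel to the axes. Let $D$ be the unit ball or $(-1,1)^n$. A \emph{dilation} is a positive scalar or, in the cubical case, a positive diagonal matrix. A \emph{configuration} $U$ is a finite union of pairwise disjoint discs. Write $U_0$ for the disc of $U$ that contains $0$, with $U_0=\emptyset$ if there is none.

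The \emph{carrier} of a map $f\colon V\to Z$ is $\{x\mid f(x)\neq*\}$. Let $F_R$ be the space of maps with carrier in $RD$, and put $F=\operatorname{colim}_RF_R$, with $G$ acting by conjugation. Write $f|S$ for the function that equals $f$ on $S$ and $*$ elsewhere. Let $\widetilde P$ be the quotient of $F$ by the relations
\begin{equation}\label{cut}
f\sim f|U_0\quad\text{whenever the carrier of $f$ lies in the configuration $U$.}
\end{equation}
Write $\cl f$ for the class of $f$ in $\widetilde P$. Let $\pi\colon\widetilde P\to P$ be the further quotient by $f\sim f\circ a$ for dilations $a$.

\begin{lem}
There is a $G$-homeomorphism $P\cong\SI^V_\bC\OM^V_\bC Z$ under which $\ep(\pi\cl f)=f(0)$.
\end{lem}
\begin{proof}
Identify $\OM^VZ$ with $F_1$. The coequalizer is the quotient of $\overline D\times F_1$ by the following relations. If the carrier of $f$ lies in the disjoint images of little discs $c_i\colon D\to D$, then $[x,f]=[c_i^{-1}x,f\circ c_i]$ for $x\in c_i(D)$, where $f\circ c_i$ is extended from $D$ by $*$. If $x$ lies in none of them, then $[x,f]=*$. These relations are respected by $[x,f]\mapsto\pi\cl{f(x+\cdot)}$.

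In the other direction, send $f\in F$ to $[c^{-1}(0),f\circ c]$, where $c$ is a dilation followed by a translation and $c(D)$ contains $0$ and the carrier of $f$. This does not depend on $c$, since any two discs lie in a third. Hence it is continuous on each $F_R$ and invariant under dilations. Choosing $c(D)\supset U$ shows that it respects \eqref{cut}. The two maps are inverse and equivariant.
\end{proof}

The construction $P$ preserves based $G$-homotopies, so we may replace $Z$ within its based $G$-homotopy type. We use two facts about $G$-ANRs. A $G$-CW complex has the $G$-homotopy type of a $G$-ANR \cite[Theorem 1]{Mur1}. Borsuk's theorem holds equivariantly: for maps into a $G$-ANR, every closed invariant subset of a metrizable $G$-space has the $G$-homotopy extension property \cite{Mur2}.

Attaching an interval to a $G$-ANR at a fixed point gives another $G$-ANR. So we assume from now on that
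\[Z=Z_0\cup[0,1]\]
is a $G$-ANR, with $1$ attached to $Z_0$ and with basepoint $*=0$. Let $u\colon Z\to[0,1]$ be the identity on $[0,1]$ and $1$ on $Z_0$. Let $r\colon Z\to Z$ collapse $[0,\frac34]$ to $*$, stretch $[\frac34,1]$ onto $[0,1]$, and fix $Z_0$. It is based $G$-homotopic to the identity.

\subsection{Reductions and invariant functions}

A bounded set $S\subset V$ \emph{reduces} to $S'$, written $S\red S'$, if $S'$ is obtained by finitely many steps of the following kind: replace a set that lies in a configuration $U$ by its intersection with $U_0$. Then $S'$ is open and closed in $S$, and it contains $0$ if $S$ does. By induction on the number of steps,
\begin{equation}\label{mono}
T\subset S\ \text{ and }\ S\red S'\quad\text{imply}\quad T\red T\cap S'.
\end{equation}
In particular, if $S$ reduces to two sets, it reduces to their intersection. If the carrier of $f$ reduces to $S'$, then $f|S'\in F$ and $\cl{f|S'}=\cl f$.

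For $\lambda\geq0$, put $S_\lambda(f)=\{x\mid uf(x)>\lambda\}$. A \emph{test function} is a function $v(x,z)=1_E(x)v_0(x,z)$, where $E\subset V$ is any subset and $v_0\colon V\times Z\to[0,1]$ is continuous. Say that $\lambda$ is \emph{admissible} for $f$ if $S_\lambda(f)$ reduces to a set on which $v(x,f(x))\leq\lambda$. The value $1$ is admissible, and by \eqref{mono} so is any number larger than an admissible one. Let $\delta_v(f)$ be the infimum of the admissible $\lambda$.

\begin{lem}\label{invariant}
The function $\delta_v$ induces a continuous function on $\widetilde P$.
\end{lem}
\begin{proof}
In the situation of \eqref{cut}, $S_\lambda(f)$ reduces to its subset $S_\lambda(f|U_0)$, on which the two maps agree. By \eqref{mono}, $f$ and $f|U_0$ have the same admissible values.

Suppose that $|uf-uf'|\leq e$ and $|v(x,f(x))-v(x,f'(x))|\leq e$ everywhere. Then $S_{\lambda+e}(f')\subset S_\lambda(f)$. So $\lambda+e$ is admissible for $f'$ whenever $\lambda$ is admissible for $f$. By symmetry, $|\delta_v(f)-\delta_v(f')|\leq e$. This gives continuity on each $F_R$.
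\end{proof}

Write $\delta$ for $\delta_v$ when $v=1$. Thus $\delta(f)$ is the infimum of those $\lambda$ for which $S_\lambda(f)\red\emptyset$. It is invariant under dilations and under $G$, and $\delta(f)\geq uf(0)$.

\begin{lem}\label{equivariant}
If $\cl f$ is fixed by $G$, then $\cl{rf}$ has an equivariant representative.
\end{lem}
\begin{proof}
Let $e_x(f)$ be $\delta_v(f)$ for $v=1_{\{x\}}$. It is the infimum of those $\lambda$ for which $S_\lambda(f)$ reduces to a set that omits $x$. Define $f^c(x)=rf(x)$ if $e_x(f)\geq\frac12$, and $f^c(x)=*$ otherwise.

We claim that $f^c$ depends only on $\cl f$. The numbers $e_x(f)$ do, by Lemma~\ref{invariant}. Suppose that $\cl{f'}=\cl f$ and $e_x(f)>0$. Take $v(y,z)=1_{\{x\}}(y)\min(1,\operatorname{dist}(z,f(x)))$. Then $\delta_v(f')=\delta_v(f)=0$. For $\lambda<e_x(f')$, every reduction of $S_\lambda(f')$ contains $x$. It follows that $f'(x)=f(x)$, which proves the claim. Since $f\mapsto f^c$ commutes with $G$, the function $f^c$ is equivariant.

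The compact set $T=\{uf\geq\frac34\}$ meets only finitely many components of the open set $S_{1/2}(f)$. If one of them contains a point $x$ with $e_x(f)<\frac12$, then some reduction of some $S_\lambda(f)$ with $\lambda<\frac12$ omits $x$, and so omits the whole component. Intersecting finitely many such reductions, we find $\lambda<\frac12$ and $S_\lambda(f)\red S'$ with $T\cap S'=\{x\in T\mid e_x(f)\geq\frac12\}$. Hence $f^c=(rf)|S'$. By \eqref{mono}, this is an element of $F$ that represents $\cl{rf}$.
\end{proof}

\subsection{Normalizing the scale}

\begin{prop}\label{normal}
There is a $G$-homotopy $N_t\colon P\to\widetilde P$ with the following properties: $\pi N_0$ is induced by $r$; $\ep\pi N_t=r\ep$ for all $t$; and each $N_1(p)$ has a representative that is constant on $\frac12D$.
\end{prop}
\begin{proof}
Put $d_f(x)=\delta(f(x+\cdot))$. This is jointly continuous in $f$ and $x$. It satisfies $d_f\geq uf$ and $d_{f\circ a}=d_f\circ a$. In the situation of \eqref{cut}, $d_f$ vanishes off $U$, and it agrees with $d_{f|U_0}$ on the closure of $U_0$.

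For $\delta(f)>0$ and a compact convex set $K\supsetneq\{0\}$, define
\[\sigma_K(f)=\int_0^\infty\max\Bigl(0,\ \delta(f)-\max_{x\in\tau K}|d_f(x)-\delta(f)|\Bigr)\,d\tau .\]
The integrand is continuous, nonincreasing, at most $1$, and positive at $\tau=0$. It vanishes once $\tau K$ contains a zero of $d_f$. Hence $\sigma_K$ is positive and continuous, and $0<d_f<2\delta(f)$ on $\tau K$ for $\tau<\sigma_K(f)$. Also $\sigma_K(f)=\sigma_K(f|U_0)$. Indeed, the two integrands agree while $\tau K\subset U_0$, and both vanish once $\tau K$ meets $\partial U_0$.

For round discs, put $\rho(f)=\sigma_{\overline D}(f)$. For cubes, let $a(f)$ be the diagonal matrix whose $i$th entry is $\sigma_K(f)$, with $K$ the segment from $0$ to the $i$th basis vector. Then put $\rho(f)=\sigma_{\overline D}(f\circ a(f))\,a(f)$. In both cases $\rho(f)$ is a dilation that depends continuously and $G$-invariantly on $f$, and
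\[\rho(f\circ a)=a^{-1}\rho(f),\qquad\rho(f|U_0)=\rho(f),\qquad 0<d_f<2\delta(f)\ \text{ on }\rho(f)D.\]
The last property implies that $\rho(f)D\subset U_0$ and that $uf<2\delta(f)$ on $\rho(f)D$.

Choose a radial $G$-homotopy $c_t\colon V\to V$ that is the identity off $D$, maps $D$ into $D$ and fixes $0$, with $c_0=\id$ and $c_1(\frac12D)=\{0\}$. Define
\[N_t(f)=\cl{r\circ f\circ\rho(f)\circ c_t}\ \text{ if }\delta(f)>0,\qquad N_t(f)=\cl *\ \text{ if }\delta(f)<\tfrac14.\]
If $0<\delta(f)<\frac14$, then $rf$ equals $*$ on $\rho(f)D$, so $c_t$ has no effect, and the carrier of $rf$ reduces to $\emptyset$. The two formulas therefore agree on their overlap and define a continuous map $F\times I\to\widetilde P$. It is invariant under dilations. It respects \eqref{cut} because $D\subset\rho(f)^{-1}U_0$ when $\delta(f)>0$. So it descends to $P\times I$, and the stated properties are immediate.
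\end{proof}

\subsection{Fragmentation}

A \emph{deformation} is a $G$-map $\phi\colon V\times Z\to Z$ with $\phi(x,*)=*$ that is homotopic through such maps to the projection. It acts on $F$ by $(\phi\cdot f)(x)=\phi(x,f(x))$. This action does not enlarge carriers, and it respects \eqref{cut}. So $\phi$ induces a self-map of $\widetilde P$ that is $G$-homotopic to the identity. Deformations are closed under composition, and $r$ is one.

Call $L\subset\widetilde P$ a \emph{family} if it is a continuous image of a finite complex and each of its points has an equivariant representative. Deformations carry families to families.

Choose linear coordinates on $V$, the standard ones in the cubical case. Let $\mathscr M$ be the finite set of $G$-translates of the coordinate functions and their negatives. Let $\ell_k(x)$ be the $k$th largest of the numbers $\mu(x)$, $\mu\in\mathscr M$, counted with multiplicity. Each $\ell_k$ is continuous and $G$-invariant. Unlike the hyperplane arrangements $\bigcup_\mu\mu^{-1}(y)$, its level sets for different $y$ are disjoint.

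\begin{lem}\label{onecut}
Let $L$ be a family, let $\ell=\ell_k$, and let $J\subset(0,\infty)$ be a nonempty open interval. There are a deformation $\phi$ and finitely many nonempty open intervals $J_i\subset J$ with the following property. Whenever $\cl f\in L$, the carrier of $\phi\cdot f$ reduces, for some $i$, to a set disjoint from $\ell^{-1}(J_i)$.
\end{lem}
\begin{proof}
The cardinality of $L$ is at most that of the continuum. So we can choose \emph{distinct} numbers $y_p\in J$, one for each $p\in L$. Fix $p$ and an equivariant representative $f_p$, and put $X=\ell^{-1}(y_p)$.

The set $X$ is a union of faces of the arrangement of hyperplanes $\mu^{-1}(y_p)$, none of which contains $0$. Hence $\dim X^H<\dim V^H$ for all $H$, with $X^H$ empty if $V^H=0$. Triangulate $X$ equivariantly, so finely that $f_p$ maps every closed simplex that meets $\{uf_p\leq\frac14\}$ into $[0,\frac12]$. Let $X_0$ be the union of these simplices. The pair $(Z^H,[0,\frac12])$ is $(\dim V^H-1)$-connected. By induction over cells, the restriction of $f_p$ to $X$ is $G$-homotopic, relative to $X_0$, to a map into $[0,\frac12]$.

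Regard this as a homotopy on the graph $\{(x,f_p(x))\mid x\in X\}\subset V\times Z$, and take the constant homotopy of the projection on $V\times[0,\frac14]$. The two agree on the intersection. Borsuk's theorem extends them to a $G$-homotopy $\psi_p\colon V\times Z\times I\to Z$ such that
\[\psi_p(x,z,t)=z\ \text{ if }t=0\text{ or }u(z)\leq\tfrac14,\qquad u\psi_p(x,f_p(x),1)\leq\tfrac12\ \text{ for }x\in X.\]
The set where $u\psi_p(x,f_p(x),1)\geq\frac58$ is compact and misses $X$. So it misses $\ell^{-1}(I_p)$ for some open interval $I_p\subset J$ around $y_p$.

Choose a continuous $w\colon[0,1]\to[0,1]$ that is $0$ on $[0,\frac58]$ and $1$ on $[\frac34,1]$, and define
\[v_p(x,z)=1_{\ell^{-1}(I_p)}(x)\,w(u\psi_p(x,z,1)).\]
Then $\delta_{v_p}(f_p)=0$. By Lemma~\ref{invariant}, $O_p=\{\delta_{v_p}<\frac14\}$ is an open neighborhood of $p$ in $\widetilde P$. Choose distinct points $p_1,\dots,p_m$ such that the $O_{p_i}$ cover $L$. Since the $y_{p_i}$ are distinct, there are open intervals $J_i$ with $y_{p_i}\in J_i\subset I_{p_i}$, and continuous functions $b_i\colon\mathbb R\to[0,1]$ with disjoint supports, such that $b_i=1$ on $J_i$. Put
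\[\phi'(x,z)=\psi_{p_i}(x,z,b_i(\ell(x)))\quad\text{if }\ell(x)\in\operatorname{supp}b_i,\]
and $\phi'(x,z)=z$ otherwise. Scaling the $b_i$ to zero shows that $\phi'$ is a deformation. Let $\phi=r\phi'$.

Suppose that $\cl f\in O_{p_i}$. Then $S_{1/4}(f)\red S'$, where $u\psi_{p_i}(x,f(x),1)<\frac34$ for all $x\in S'\cap\ell^{-1}(I_{p_i})$. The carrier of $\phi\cdot f$ lies in $S_{1/4}(f)$. By \eqref{mono}, it reduces to its intersection with $S'$, and this intersection misses $\ell^{-1}(J_i)$.
\end{proof}

\begin{prop}\label{fragment}
For every family $L$ there is a deformation $\Phi$ such that, whenever $\cl f\in L$, the carrier of $\Phi\cdot f$ reduces to a subset of $\frac12D$.
\end{prop}
\begin{proof}
Choose $b>0$ such that $\{x\mid\mu(x)\leq b\text{ for all }\mu\in\mathscr M\}\subset\frac12D$. By induction on $k$, we construct a deformation $\Phi_k$ and a finite set $\mathscr J_k$ of nonempty open subintervals of $(0,b)$ with the following property. Whenever $\cl f\in L$, there is a $J\in\mathscr J_k$ such that the carrier of $\Phi_k\cdot f$ reduces to a set on which none of $\ell_1,\dots,\ell_k$ takes a value in $J$.

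Start with the projection and $\mathscr J_0=\{(0,b)\}$. Given stage $k$, apply Lemma~\ref{onecut} with $\ell=\ell_{k+1}$ once for each $J\in\mathscr J_k$, each time to the image of $L$ under all the deformations already chosen. Let $\Phi_{k+1}$ be the composite, and let $\mathscr J_{k+1}$ consist of all the intervals produced. Carriers only shrink, so by \eqref{mono} each reduction already obtained persists, and these reductions can be intersected. This completes the induction.

Let $\Phi=\Phi_k$ for $k=|\mathscr M|$. The carrier of $\Phi\cdot f$ then reduces to a bounded set $S$ on which no $\mu\in\mathscr M$ takes a value in some interval $(b',b'')\subset(0,b)$. Fix $\mu$. The sets $\{0\}\cup(S\cap\{\mu\leq b'\})$ and $S\cap\{\mu\geq b''\}$ have compact closures on opposite open sides of a level hyperplane of $\mu$. A compact subset of such an open half-space lies in a disc inside that half-space. Hence $S\red S\cap\{\mu\leq b'\}$. Intersecting over $\mu$ finishes the proof.
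\end{proof}

\subsection{The proof of Theorem \ref{strict}}

\begin{prop}\label{factor}
Let $k\colon K\to P^G$ be a map from a finite complex. There are homotopies $h_t$ of $P^G$ and $\bar h_t$ of $Z^G$, starting at the identity maps and satisfying $\ep h_t=\bar h_t\ep$, and there is a map $s\colon\ep k(K)\to P^G$ such that $h_1k=s\ep k$.
\end{prop}
\begin{proof}
By Lemma~\ref{equivariant}, $L=rN_1k(K)$ is a family. Let $\Phi$ be given by Proposition~\ref{fragment}, and let $h_t$ be the concatenation of the $G$-homotopies
\[\id\simeq\pi N_0\simeq\pi N_1\simeq\pi\Phi rN_1 .\]
Each of these covers a homotopy of $Z$. For the last one, evaluate the homotopy of deformations at $x=0$.

Suppose that $\ep k(p)=\ep k(q)$. By Proposition~\ref{normal}, $rN_1k(p)$ and $rN_1k(q)$ have representatives that are constant on $\frac12D$ with the same value. Applying $\Phi$ gives maps $f_p$ and $f_q$ that agree on $\frac12D$. Their carriers $S_p$ and $S_q$ reduce to subsets $S_p'$ and $S_q'$ of $\frac12D$. Since $S_p'\subset S_q$, \eqref{mono} gives $S_p'\red S_p'\cap S_q'$. Similarly $S_q'\red S_p'\cap S_q'$. Therefore
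\[\cl{f_p}=\cl{f_p|S_p'\cap S_q'}=\cl{f_q|S_p'\cap S_q'}=\cl{f_q}.\]
So $h_1k$ is constant on the fibers of $\ep k$. The map $K\to\ep k(K)$ is a quotient map, since $K$ is compact and $Z$ is Hausdorff. Hence $h_1k$ factors through it continuously.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
The hypotheses and the construction of $P$ are compatible with restriction to subgroups. So it suffices to show that $\ep\colon P^G\to Z^G$ is a weak equivalence.

First, every map $\chi\colon B^m\to Z^G$ from a closed ball lifts to a map $\tilde\chi\colon B^m\to P^G$. Indeed, the cells of $\partial D$ have the form $G/H\times B^i$ with $i<\dim V^H$. So the $G$-map $B^m\times\partial D\to Z$ given by $(y,x)\mapsto\chi(y)$ is $G$-homotopic to the constant map at $*$. Running this homotopy along the radii of $D$ gives the lift. In particular, $\ep$ is surjective on $\pi_0$.

Next let $k\colon S^m\to P^G$, with $m\geq0$, and suppose that $\ep k$ extends to $\chi\colon B^{m+1}\to Z^G$. Apply Proposition~\ref{factor} to $k\sqcup\tilde\chi$. Then $k$ is homotopic to $s\ep k$, which extends to $s\chi$. Thus $\ep$ is injective on $\pi_0$ and on all homotopy groups at all basepoints.

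Finally, let $p\in P^G$, and let $\chi\colon(B^m,\partial B^m)\to(Z^G,\ep p)$ with $m\geq1$. Apply Proposition~\ref{factor} to $\tilde\chi\sqcup p$. Then $s\chi$ represents a class in $\pi_m(P^G,h_1p)$, and $\ep s\chi=\bar h_1\chi$. Transport this class back along the path $h_t(p)$, which covers $\bar h_t(\ep p)$. The result is a class in $\pi_m(P^G,p)$ that maps to $[\chi]$.
\end{proof}

\begin{thebibliography}{KMZ0}

\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980), 17--35.

\bibitem[GL]{GL} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991), 273--343.

\bibitem[GM]{GM} B. J. Guillou and J. P. May, \emph{Equivariant iterated loop space theory and permutative $G$-categories}, Algebr. Geom. Topol. 17 (2017), 3259--3339.

\bibitem[JN]{JN} N. Johnson and J. Noel, \emph{Lifting homotopy $T$-algebra maps to strict maps}, arXiv:1301.1511.

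\bibitem[Jur]{Jur} B. Juran, \emph{A genuine equivariant recognition principle for finite groups}, arXiv:2508.04421.

\bibitem[KMZ]{KMZ} H. J. Kong, J. P. May and F. Zou, \emph{Group completions and the homotopical monadicity theorem}, arXiv:2402.03649. Numbers refer to the revised version that cites \cite{KMZ0}.

\bibitem[KMZ0]{KMZ0} H. J. Kong, J. P. May and F. Zou, \emph{The homotopical monadicity theorem}, arXiv:2607.12124.

\bibitem[Lur]{Lur} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mac]{Mac} S. Mac Lane, \emph{Categories for the Working Mathematician}, second edition, Springer, 1998.

\bibitem[May]{May} J. P. May, \emph{The Geometry of Iterated Loop Spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[Mu1]{Mur1} M. Murayama, \emph{On the $G$-homotopy types of $G$-ANR's}, Publ. Res. Inst. Math. Sci. 18 (1982), 183--189.

\bibitem[Mu2]{Mur2} M. Murayama, \emph{On $G$-ANR's and their $G$-homotopy types}, Osaka J. Math. 20 (1983), 479--512.

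\bibitem[RV]{RV} E. Riehl and D. Verity, \emph{Elements of $\infty$-Category Theory}, Cambridge University Press, 2022.

\bibitem[Seg]{Seg} G. Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973), 213--221.

\bibitem[Sri]{Sri} A. Srinivasan, \emph{The stable adjunction in $\mathbb A^1$-homotopy theory}, arXiv:2607.14411.

\bibitem[Thu]{Thu} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974), 304--307.

\bibitem[Vie]{Vie} R. V. Vieira, \emph{Recognition of commutative algebra spectra through an idempotent quasiadjunction}, arXiv:2101.03052.

\end{thebibliography}

\end{document}
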